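\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\IC}{\mathbf{ICLSI}}
\newcommand{\RM}{\mathbf{rMLSI}}

\begin{document}

\title[A short proof of the characterization of Talagrand's inequalities]
{A short proof of the characterization of Talagrand's inequalities by restricted logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gozlan, Roberto and Samson proved that a transport-entropy inequality is equivalent to a logarithmic Sobolev inequality for semi-convex functions. We give a short proof of their theorem which requires no theory of Hamilton--Jacobi equations and no nonsmooth analysis. The supremum in the Hopf--Lax formula is replaced by an $L^p$ norm, and the two properties that are needed then follow from Jensen's inequality. The proof applies directly to singular measures and lowers the constant from $8$ to $4e^{2/3}$.
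\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Talagrand's transport inequality \cite{Tal96} and the logarithmic Sobolev inequality are two standard routes to dimension free concentration; see \cite{GL10,Vil09} for an overview. The second implies the first, by a theorem of Otto and Villani \cite{OV00} which now has several proofs \cite{BGL01,Goz09,GL13,FGJ17}. The converse fails \cite{CG06}. Gozlan, Roberto and Samson \cite{GRS11} found that an equivalence is restored if the logarithmic Sobolev inequality is tested on semi-convex functions only. They deduced that transport inequalities are stable under bounded perturbations.

The purpose of this paper is to prove their theorem by elementary calculus. The only result that we quote in the proof is the Kantorovich duality theorem. We first recall the three inequalities involved.

\subsection{Notation and definitions}

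Throughout, $\alpha:\R\to\R^+$ is an even convex function of class $C^1$ with $\alpha(0)=\alpha'(0)=0$, whose derivative is concave on $\R^+$. We set
\[
c(x)=\sum_{i=1}^k\alpha(x_i),\qquad
c^*(x)=\sup_{h\in\R^k}\{x\cdot h-c(h)\}\in[0,+\infty],\qquad x\in\R^k.
\]
The letter $\mu$ denotes an arbitrary Borel probability measure on $\R^k$, and $C$ a positive constant.

For a probability measure $\nu$ on $\R^k$, the transport cost $\mathcal T_c(\nu,\mu)$ is the infimum of $\iint c(x-y)\,d\pi(x,y)$ over the couplings $\pi$ of $\nu$ and $\mu$. The relative entropy $H(\nu|\mu)$ equals $\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise.

\begin{defi}[Transport inequality]
The measure $\mu$ satisfies $\T_c(C)$ if
\[
\mathcal T_c(\nu,\mu)\le C\,H(\nu|\mu)\qquad\text{for every probability measure }\nu.
\]
\end{defi}

Talagrand's inequality is the case $c(x)=|x|^2/2$. The two other inequalities bound
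\[
\ent_\mu(e^f)=\int fe^f\,d\mu-\int e^f\,d\mu\,\log\int e^f\,d\mu ,
\]
and it is understood that $f:\R^k\to\R$ is a Borel function with $e^f\in L^1(\mu)$.

\begin{defi}[Inf-convolution logarithmic Sobolev inequality]
Put $Q^\lambda f(x)=\inf_y\{f(y)+\lambda c(x-y)\}$. The measure $\mu$ satisfies $\IC(c,C)$ if, for all $f$ and all $\lambda\in(0,1/C)$,
\[
\ent_\mu(e^f)\le\frac1{1-\lambda C}\int(f-Q^\lambda f)\,e^f\,d\mu .
\]
\end{defi}

\begin{defi}[Semi-convexity]\label{def:sc}
Let $K\ge0$. A function $f:\R^k\to\R$ is $K$-semi-convex (for the cost $c$) if, for all $x,v\in\R^k$ and $s\in[0,1]$,
\[
f(x+sv)\le(1-s)f(x)+sf(x+v)+K\big[(1-s)\,c(sv)+s\,c((1-s)v)\big].
\]
\end{defi}

For a differentiable function this amounts, by Lemma \ref{lem:tangent} below, to
\begin{equation}\label{eq:tangent}
f(x+v)\ge f(x)+\nabla f(x)\cdot v-Kc(v)\qquad\forall v\in\R^k
\end{equation}
at every point $x$.

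\begin{defi}[Restricted modified logarithmic Sobolev inequality]
The measure $\mu$ satisfies $\RM(c,C)$ if, for all $K\ge0$ and $\eta>0$ with $K+\eta<1/C$, and all $K$-semi-convex $f$,
\[
\ent_\mu(e^f)\le\frac{\eta}{1-C(\eta+K)}\int c^*\Big(\frac{\nabla f}{\eta}\Big)\,e^f\,d\mu .
\]
\end{defi}

When $\mu$ is singular, a semi-convex function need not be differentiable $\mu$-almost everywhere. The theorem below does not depend on how such functions are treated. One may discard them, or take for $\nabla f(x)$ any measurable choice of vectors satisfying \eqref{eq:tangent}.

\subsection{Main result}

The following is \cite[Theorem 1.5]{GRS11}, with $4e^{2/3}=7.79\ldots$ in place of $8$.

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item $\mu$ satisfies $\T_c(C_1)$ for some $C_1>0$.
\item $\mu$ satisfies $\IC(c,C_2)$ for some $C_2>0$.
\item $\mu$ satisfies $\RM(c,C_3)$ for some $C_3>0$.
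\end{enumerate}
More precisely,
\begin{align*}
(1)\Rightarrow(2)\Rightarrow(3)&\qquad\text{with } C_1=C_2=C_3,\\
(3)\Rightarrow(1)&\qquad\text{with } C_1=4e^{2/3}C_3<8C_3 .
\end{align*}
For the last implication, it suffices to assume $\RM(c,C_3)$ for bounded $C^1$ functions with bounded gradient.
\end{theorem}

The difficulty lies in $(3)\Rightarrow(1)$. To our knowledge, the only earlier argument for the whole class of costs is that of \cite[Section 3]{GRS11}. Following Bobkov, Gentil and Ledoux \cite{BGL01}, it differentiates an exponential moment of the sup-convolution
\begin{equation}\label{eq:P}
P_tf(x)=\sup_{y\in\R^k}\{f(y)-c_t(x-y)\},\qquad c_t(z)=t\,c(z/t),
\end{equation}
and uses the fact that $P_tf$ solves a Hamilton--Jacobi equation. But $P_tf$ is not smooth, and the equation holds only Lebesgue almost everywhere, which is of no direct use for a singular $\mu$. The computation in \cite{GRS11} is therefore made as if $P_tf$ were $C^1$, and the reader is sent to \cite{LV07,Vil09} for the nonsmooth analysis.

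A pointwise theory of $P_tf$, in terms of one-sided derivatives and sets of maximizers, was later developed in \cite{GRS14}. It yields a version of the theorem for power costs on geodesic spaces. For convex test functions, one can also regularize the measure \cite{AS15}. Two other proofs go through tensorization. The first \cite[Section 4]{GRS11} treats the quadratic cost, with the constant $9$, and relies on the characterization of Talagrand's inequality by concentration \cite{Goz09}. The second \cite{GRS13} starts from (2) rather than (3), and gives the constant $16$ for the quadratic cost.

We keep from \cite{BGL01,GRS11} the idea of differentiating an exponential moment, but we do not apply it to $P_tf$. The computation uses the Hamilton--Jacobi equation in one direction only, namely $\partial_tu\ge c^*(\nabla u)$, and this inequality is convex in $u$. It therefore survives when the supremum in \eqref{eq:P} is replaced by
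\begin{equation}\label{eq:u}
u_t(x)=\frac1p\log\int_{\R^k}e^{p[f(y)-c_t(x-y)]}\,dy ,
\end{equation}
and so does semi-convexity. Both hold at every point, without error term, for every $p$. Since $u$ is $C^1$, nothing more has to be justified, and the sup-convolution enters only at the end, when $p\to\infty$.

Soft maxima such as \eqref{eq:u} are classical. For the quadratic cost, \eqref{eq:u} is a Hopf--Cole transform, and $\partial_tu\ge c^*(\nabla u)$ is the Euclidean case of the Li--Yau inequality \cite{LY86}. Hopf--Cole transforms of a diffusion that is reversible for $\mu$ are used in \cite{BGL01,CR20}, through reverse hypercontractivity. Their kernel depends on $\mu$, whereas that of \eqref{eq:u} depends only on the cost. The effect of soft Legendre transforms on moduli of convexity is studied in \cite{GS25}. What we add is the use of \eqref{eq:u} as a test function in the restricted inequality, together with a new choice of parameters.

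Section \ref{sec:direct} contains the easy implications, and Section \ref{sec:converse} the proof of $(3)\Rightarrow(1)$. Two elementary lemmas are postponed to Section \ref{sec:tech}. Section \ref{sec:final} discusses the constant and bounded perturbations.

\section{From the transport inequality to the two logarithmic Sobolev inequalities}\label{sec:direct}

The arguments of this section are those of \cite[Section 2]{GRS11}, and the first one goes back to Samson \cite{Sam00}. We include them for completeness.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Assume $\T_c(C)$ and let $\lambda\in(0,1/C)$. Suppose first that $f$ is bounded. We may assume that $d\nu=e^f\,d\mu$ is a probability measure, so that $\int f\,d\mu\le0$ by Jensen's inequality. Integrating $Q^\lambda f(x)\le f(y)+\lambda c(x-y)$ against the couplings of $\nu$ and $\mu$ gives
\[
\int Q^\lambda f\,d\nu\le\lambda\,\mathcal T_c(\nu,\mu)\le\lambda C\,H(\nu|\mu).
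\]
Since $H(\nu|\mu)=\int f\,d\nu=\ent_\mu(e^f)$, this is the required inequality.

For a general $f$, put $f_n=\max(-n,\min(f,n))$. From $f_n(x)-f_n(y)\le[f(x)-f(y)]_+$ we get $0\le f_n-Q^\lambda f_n\le f-Q^\lambda f$. Moreover $f_n-Q^\lambda f_n$ vanishes wherever $f_n>f$. Hence $(f_n-Q^\lambda f_n)e^{f_n}\le(f-Q^\lambda f)e^f$, and we conclude by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Let $f$ be $K$-semi-convex. By Lemma \ref{lem:tangent} we have \eqref{eq:tangent}, and so
\[
f(x)-f(x+v)-(K+\eta)c(v)\le-\nabla f(x)\cdot v-\eta c(v)\le\eta\,c^*\Big(\frac{\nabla f(x)}\eta\Big),
\]
because $c$ is even. The supremum over $v$ of the left-hand side is $f(x)-Q^{K+\eta}f(x)$. It remains to apply $\IC(c,C)$ with $\lambda=K+\eta$.
\end{proof}

\section{From the restricted inequality back to transport: a smooth interpolation}\label{sec:converse}

In this section we prove $(3)\Rightarrow(1)$. We assume that $\alpha$ is not identically zero, since otherwise (1) is trivial. The two properties of \eqref{eq:u} announced above are points (i) and (ii) of the next lemma.

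\begin{lem}\label{lem:soft}
Let $f$ be bounded and continuous, let $p\ge1$, and define $u_t(x)$ by \eqref{eq:u}. On $[\frac18,1]\times\R^k$, the function $u$ is $C^1$ and is bounded together with its first derivatives. Moreover, for each $t\in[\frac18,1]$:
\begin{enumerate}
\item[(i)] $\partial_tu_t\ge c^*(\nabla u_t)$ everywhere;
\item[(ii)] $u_t$ is $\max(2,1/t)$-semi-convex;
\item[(iii)] $u_t\to P_tf$ pointwise and boundedly as $p\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $c$ grows at least linearly and $\nabla c$ at most linearly. Thus $e^{-pc_t(z)}$ and its first derivatives in $(t,z)$ decay exponentially in $z$, uniformly in $t\in[\frac18,1]$. Since $e^{pu_t}=e^{pf}*e^{-pc_t}$ and $e^{pf}$ lies between two positive constants, the first assertion follows by differentiating under the integral.

Fix $(t,x)$. Let $Y$ be a random vector whose density is proportional to the integrand in \eqref{eq:u}, and put $Z=x-Y$. Then
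\[
\nabla u_t(x)=-\E\,\nabla c_t(Z),\qquad \partial_tu_t(x)=-\E\,\partial_tc_t(Z).
\]

(i) With $w=z/t$, we have $-\partial_tc_t(z)=w\cdot\nabla c(w)-c(w)=c^*(\nabla c_t(z))$. As $c^*$ is convex and even, Jensen's inequality gives
\[
\partial_tu_t(x)=\E\,c^*(\nabla c_t(Z))\ge c^*(\nabla u_t(x)).
\]

(ii) By Jensen's inequality and Lemma \ref{lem:cost}(ii),
\begin{align*}
u_t(x+v)-u_t(x)&=\frac1p\log\E\,e^{p[c_t(Z)-c_t(Z+v)]}\ge\E\,[c_t(Z)-c_t(Z+v)]\\
&\ge\nabla u_t(x)\cdot v-\max(2,1/t)\,c(v).
\end{align*}

(iii) The number $e^{u_t(x)}$ is the $L^p$ norm of $y\mapsto e^{f(y)-c_t(x-y)}$. This function is continuous, bounded and integrable, so its $L^p$ norm tends to its supremum. Finally $|u_t|\le\|f\|_\infty+\big|\log\|e^{-c_t}\|_p\big|$, and $\|e^{-c_t}\|_p\to1$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Replacing $\alpha,K,\eta$ by $\alpha/C_3,\,C_3K,\,C_3\eta$, we may assume that $C_3=1$.

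\emph{The parameters.} For $K\in[0,\frac12]$, define
\[
t=\begin{cases}\dfrac{1-3K}{1-K}&\text{if }K\le\frac15,\\[2ex]
\dfrac12\exp\Big(\dfrac4{1+K}-\dfrac{10}3\Big)&\text{if }K\ge\frac15,\end{cases}
\qquad \ell=K\min\Big(t,\frac12\Big),\qquad \eta=\frac{1-K}2 .
\]
The function $t$ is continuous and decreases from $1$ to $t_*=\frac12e^{-2/3}>\frac18$, passing through $\frac12$ at $K=\frac15$. The function $\ell$ goes from $0$ to $\ell_*=\frac14e^{-2/3}$, and $\ell\le\frac14\le\eta$. Primes will denote derivatives in $K$. For $K<\frac15$ we have $t'=-2/(1-K)^2$ and $\ell'=\frac12$. For $K>\frac15$ we have $t'=-4t/(1+K)^2$ and $\ell'=t(1-K)^2/(1+K)^2$. In both cases,
\begin{equation}\label{eq:path}
\ell'=-\eta^2t'>0 .
\end{equation}

\emph{The monotone quantity.} Let $f$, $p$ and $u$ be as in Lemma \ref{lem:soft}, and set
\[
\Phi(K)=\frac1\ell\log\int e^{\ell u_t}\,d\mu,\qquad 0<K\le\tfrac12 .
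\]
By Lemma \ref{lem:soft}(ii), the function $\ell u_t$ is $K$-semi-convex, and our choice of $\eta$ gives $\eta/(1-\eta-K)=1$. Applying in turn $\RM(c,1)$, Lemma \ref{lem:cost}(i) with $\theta=\ell/\eta$, and Lemma \ref{lem:soft}(i), we get
\begin{equation}\label{eq:ent}
\ent_\mu(e^{\ell u_t})\le\int c^*\Big(\frac\ell\eta\nabla u_t\Big)e^{\ell u_t}\,d\mu
\le\frac{\ell^2}{\eta^2}\int(\partial_tu_t)\,e^{\ell u_t}\,d\mu .
\end{equation}
Therefore, for $K\ne\frac15$,
\begin{equation}\label{eq:der}
\begin{split}
\Phi'(K)\int e^{\ell u_t}\,d\mu
&=\frac{\ell'}{\ell^2}\ent_\mu(e^{\ell u_t})+t'\int(\partial_tu_t)\,e^{\ell u_t}\,d\mu\\
&\le\Big(\frac{\ell'}{\eta^2}+t'\Big)\int(\partial_tu_t)\,e^{\ell u_t}\,d\mu=0
\end{split}
\end{equation}
by \eqref{eq:path}. Being continuous, $\Phi$ is nonincreasing. As $K\to0$, we have $\ell\to0$ and $u_t\to u_1$ uniformly, so $\Phi(K)\to\int u_1\,d\mu$. Hence $\Phi(\frac12)\le\int u_1\,d\mu$. Letting $p\to\infty$ and using $f\le P_{t_*}f$, we obtain
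\begin{equation}\label{eq:dual}
\frac1{\ell_*}\log\int e^{\ell_*f}\,d\mu\le\int P_1f\,d\mu .
\end{equation}

\emph{Conclusion.} We finish as in \cite{BG99}. For every probability measure $\nu$, the Kantorovich duality theorem \cite[Theorem 5.10(i)]{Vil09} states that $\mathcal T_c(\nu,\mu)$ is the supremum of $\int f\,d\nu-\int h\,d\mu$ over all bounded continuous $f,h$ such that $f(y)-h(x)\le c(x-y)$ for all $x,y$. Such a pair satisfies $P_1f\le h$. The relative entropy of $\nu$ with respect to the normalization of $e^{\ell_*f}\mu$ is nonnegative, so \eqref{eq:dual} gives
\[
\ell_*\int f\,d\nu\le H(\nu|\mu)+\log\int e^{\ell_*f}\,d\mu\le H(\nu|\mu)+\ell_*\int h\,d\mu .
\]
Thus $\mu$ satisfies $\T_c(1/\ell_*)$. Finally $1/\ell_*=4e^{2/3}<8$, because $e^2<8$.
\end{proof}

\section{Two technical lemmas}\label{sec:tech}

The facts proved here also appear, in a slightly different form, in \cite[Section 5]{GRS11}.

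\begin{lem}\label{lem:tangent}
A $K$-semi-convex function satisfies \eqref{eq:tangent} at each point where it is differentiable. Conversely, a differentiable function which satisfies \eqref{eq:tangent} at every point is $K$-semi-convex.
\end{lem}

\begin{proof}
In Definition \ref{def:sc}, subtract $f(x)$, divide by $s$ and let $s\to0$. Since $c(sv)=o(s)$, this gives \eqref{eq:tangent}. Conversely, write \eqref{eq:tangent} at the point $x+sv$ for the increments $-sv$ and $(1-s)v$, and add the two inequalities with the weights $1-s$ and $s$.
\end{proof}

\begin{lem}\label{lem:cost}
For all $z,v\in\R^k$, $\theta\in(0,1]$ and $t>0$:
\begin{enumerate}
\item[(i)] $\theta^2c(z)\le c(\theta z)\le\theta c(z)$ and $c^*(\theta z)\le\theta^2c^*(z)$;
\item[(ii)] $c_t(z+v)\le c_t(z)+\nabla c_t(z)\cdot v+\max(2,1/t)\,c(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By concavity, $\alpha'(\theta r)\ge\theta\alpha'(r)$ for $r\ge0$, which integrates to $\alpha(\theta r)\ge\theta^2\alpha(r)$. The upper bound on $c(\theta z)$ follows from convexity. Then
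\[
c^*(\theta z)=\sup_h\{\theta z\cdot\theta h-c(\theta h)\}\le\theta^2c^*(z).
\]

(ii) For $a\le b$ we claim that $\alpha'(b)-\alpha'(a)\le2\alpha'(\frac{b-a}2)$. If $a\le0\le b$, this is the concavity inequality at the midpoint of $|a|$ and $b$, since $\alpha'$ is odd. If $0\le a\le b$, concavity gives $\alpha'(b)-\alpha'(a)\le\alpha'(b-a)-\alpha'(0)$, and we are back to the first case. The case $a\le b\le0$ is symmetric. Integrating the claim yields
\[
\alpha(r+w)-\alpha(r)-\alpha'(r)w\le\int_0^{|w|}2\alpha'(s/2)\,ds=4\alpha(w/2)\qquad\forall r,w\in\R .
\]
Taking $r=z_i/t$, $w=v_i/t$ and summing over $i$, we find
\[
c_t(z+v)-c_t(z)-\nabla c_t(z)\cdot v\le4t\,c\Big(\frac v{2t}\Big).
\]
By (i), the right-hand side is at most $2c(v)$ if $t\ge\frac12$, and at most $c(v)/t$ if $t\le\frac12$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{On the constant}

The parameters of Section \ref{sec:converse} are obtained by solving
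\[
\frac{d\ell}{dt}=-\frac14\big(1-\ell\max(2,1/t)\big)^2,\qquad \ell=0\text{ at }t=1,
\]
which is the condition for the factor in \eqref{eq:der} to vanish when $\eta$ is optimal. Their exact form matters only for the constant. If one keeps $K=\eta=\frac13$ fixed and takes $\ell=(1-t)/9$, with $t$ decreasing from $1$ to $\frac14$, the same computation gives $C_1=12C_3$.

For the quadratic cost, $u_t$ is $1/t$-semi-convex for all $t$, and the condition $\ell\le\eta$ is not needed. One can then take $t=\exp(\frac4{1+K}-4)$ and $\ell=Kt$ for $K\in[0,1)$. This gives $C_1=e^2C_3$, the constant found in \cite{GRS14}.

The first piece of our path also settles a small point in \cite[Section 3]{GRS11}. In our time variable, the semi-convexity constant of $P_tf$ obtained there is $4t\,\omega_\alpha(\frac1{2t})$, where $\omega_\alpha(s)=\sup_{r>0}\alpha(sr)/\alpha(r)$. It is then bounded by $1/t$, by means of a lemma that applies only when $t\le\frac12$. If $t>\frac12$ and $\alpha$ grows linearly at infinity, this quantity equals $2$, which exceeds $1/t$. Only the numerical constant is affected, and Theorem \ref{thm:main} confirms the stated value $8$ for every $\alpha$.

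\subsection{On bounded perturbations}

The perturbation result of \cite{GRS11} can be read off from the same computation.

\begin{cor}
Suppose that $\mu$ satisfies $\T_c(C)$. Let $\varphi$ be a bounded Borel function, let $\tilde\mu$ be the probability measure proportional to $e^\varphi\mu$, and put $A=e^{\sup\varphi-\inf\varphi}$. Then $\tilde\mu$ satisfies $\T_c(4e^{2/3}AC)$.
\end{cor}

\begin{proof}
We may assume that $C=1$, so that $\mu$ satisfies $\RM(c,1)$. Following Holley and Stroock \cite{HS87}, write
\[
\ent_\mu(g)=\inf_{s>0}\int\big(g\log(g/s)-g+s\big)\,d\mu .
\]
The integrand is nonnegative, so $\tilde\mu$ satisfies $\RM(c,1)$ with its right-hand side multiplied by $A$. Repeat the proof of Section \ref{sec:converse} for $\tilde\mu$ with $\tilde\ell=\ell/A$ in place of $\ell$. Since $A\ge1$, the function $\tilde\ell u_t$ is still $K$-semi-convex and $\tilde\ell\le\eta$. The bound \eqref{eq:ent} acquires a factor $A$, and the factor in \eqref{eq:der} becomes $A\tilde\ell'/\eta^2+t'=0$. Hence $\tilde\mu$ satisfies $\T_c(A/\ell_*)$.
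\end{proof}

\begin{thebibliography}{99}

\bibitem{AS15} R. Adamczak and M. Strzelecki, Modified log-Sobolev inequalities for convex functions on the real line. Sufficient conditions, \emph{Studia Math.} 230 (2015), 59--93.

\bibitem{BGL01} S. G. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 80 (2001), 669--696.

\bibitem{BG99} S. G. Bobkov and F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999), 1--28.

\bibitem{CG06} P. Cattiaux and A. Guillin, On quadratic transportation cost inequalities, \emph{J. Math. Pures Appl.} 86 (2006), 342--361.

\bibitem{CR20} G. Conforti and L. Ripani, Around the entropic Talagrand inequality, \emph{Bernoulli} 26 (2020), 1431--1452.

\bibitem{FGJ17} J. Fontbona, N. Gozlan and J.-F. Jabir, A variational approach to some transport inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1719--1746.

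\bibitem{GL13} N. Gigli and M. Ledoux, From log Sobolev to Talagrand: a quick proof, \emph{Discrete Contin. Dyn. Syst.} 33 (2013), 1927--1935.

\bibitem{Goz09} N. Gozlan, A characterization of dimension free concentration in terms of transportation inequalities, \emph{Ann. Probab.} 37 (2009), 2480--2498.

\bibitem{GL10} N. Gozlan and C. L\'eonard, Transport inequalities. A survey, \emph{Markov Process. Related Fields} 16 (2010), 635--736.

\bibitem{GRS11} N. Gozlan, C. Roberto and P.-M. Samson, A new characterization of Talagrand's transport-entropy inequalities and applications, \emph{Ann. Probab.} 39 (2011), 857--880.

\bibitem{GRS13} N. Gozlan, C. Roberto and P.-M. Samson, Characterization of Talagrand's transport-entropy inequalities in metric spaces, \emph{Ann. Probab.} 41 (2013), 3112--3139.

\bibitem{GRS14} N. Gozlan, C. Roberto and P.-M. Samson, Hamilton Jacobi equations on metric spaces and transport entropy inequalities, \emph{Rev. Mat. Iberoam.} 30 (2014), 133--163.

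\bibitem{GS25} N. Gozlan and M. Sylvestre, Global regularity estimates for optimal transport via entropic regularisation, arXiv:2501.11382 (2025).

\bibitem{HS87} R. Holley and D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, \emph{J. Statist. Phys.} 46 (1987), 1159--1194.

\bibitem{LY86} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{LV07} J. Lott and C. Villani, Hamilton--Jacobi semigroup on length spaces and applications, \emph{J. Math. Pures Appl.} 88 (2007), 219--229.

\bibitem{OV00} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{Sam00} P.-M. Samson, Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes, \emph{Ann. Probab.} 28 (2000), 416--461.

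\bibitem{Tal96} M. Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996), 587--600.

\bibitem{Vil09} C. Villani, \emph{Optimal Transport: Old and New}, Grundlehren der mathematischen Wissenschaften 338, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
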